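\documentclass[11pt,reqno]{article}
\usepackage{amsmath, amssymb, amsthm}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}

\def \remark {\noindent {\bf Remark.}\ \ }
\def \R {\mathbb{R}}
\def \P {\mathbb{P}}
\def \OO {\mathcal{O}}
\def \EE {\mathcal{E}}
\def \d {\delta}
\DeclareMathOperator{\diam}{diam}

\begin{document}
\title{Random intersections of convex bodies\\ without waists or nets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

\begin{theorem}[Vershynin \cite{V}]          \label{main}
  Let $K, L \subset \R^n$ be symmetric convex bodies and let $1 \le k \le n$.
  Suppose that $K$ has a section of dimension at least $k$, that $L$ has a
  section of dimension at least $n-k/3$, and that both sections have diameter
  at most $1$. If $U$ is Haar distributed in $\OO(n)$, then
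  $$
  \P \big\{ \diam(K \cap UL) \le C^{n/k} \big\} \ge 1 - e^{-n}.
  $$
\end{theorem}

\noindent
Sections pass through the origin, $D$ is the Euclidean unit ball, and $C$
stands for an absolute constant whose value may change from one statement to
another.

\medskip

{\bf 1.} The purpose of this note is a short proof of Theorem \ref{main}.
It uses three things: the scaling of volume under homothety, the monotonicity
of the surface area of convex bodies, and Fubini's theorem.

{\bf 2.} Nothing is lost in the statement. In \cite{V} the second section has
dimension $n-ck$ for a small unspecified constant $c$. We obtain $c = 1/3$ and
$C = 21000$. The applications in \cite{V}, to random sections and to the volume
ratio theorem, therefore follow as they do there.

{\bf 3.} Changing one parameter in the proof gives a bound polynomial in $n/k$.

\begin{theorem}                              \label{poly}
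  Under the hypotheses of Theorem \ref{main}, for every $t \ge 1$,
  $$
  \P \big\{ \diam(K \cap UL) > C t (n/k)^2 \big\} \le t^{-k/3}.
  $$
\end{theorem}

\noindent
With $t = e^3$ this is the bound $C(n/k)^2$, valid with probability $1-e^{-k}$,
that M.~Rudelson and R.~Vershynin \cite{RV} derived from Gromov's theorem.
Their full result lowers the exponent $2$ to $1+O(c)$, and we do not recover
that refinement.

\medskip

We first describe the earlier proofs and then the present one.

The proof in \cite{V} passes to the polar bodies. It estimates the measure of
their neighborhoods by M.~Gromov's isoperimetry of waists \cite{G} and by
Gaussian computations, and it ends with a net argument. The case where one of
the bodies is a subspace was found independently by A.~Giannopoulos, V.~Milman
and A.~Tsolomitis \cite{GMT}. See \cite{GLTV} for an account of earlier and
later results on that case.

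The work closest to ours is that of A.~Litvak, A.~Pajor and
N.~Tomczak-Jaegermann \cite{LPT}; see also \cite{LMPT}. It rests on an
elementary covering estimate: if $K$ has a section of codimension $p$ and
diameter at most $1$, then for $R \ge 1$ the set $K \cap RD$ can be covered by
$(CR)^p$ balls of constant radius. To see this, one projects $K \cap RD$ along
the section, constructs a net in the norm defined by the projected body, bounds
its cardinality by a packing argument, and lifts it. Two such coverings and a
union bound over pairs of balls yield Theorem \ref{main}. This is the simplest
earlier route known to us, and it already avoids Gromov's theorem.

We keep the idea of lifting from a projection, which appears in \cite{V, RV, LPT},
but we never construct a covering. We lift {\em one uniformly distributed point}
of the projection. A homothetic copy of the projection with ratio $\d$ contains
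this point with probability exactly $\d^p$, and this identity takes the place of
the net and of the packing argument. The two bodies give us two random points
$\xi$ and $\eta$. Theorem \ref{main} follows by estimating the probability that
$U\eta$ is close to $\xi$, first for fixed $U$ and then for fixed $\xi, \eta$.

Using a measure in place of a net is the idea behind the weighted covering
numbers of S.~Artstein-Avidan, O.~Raz and B.~Slomka \cite{AR, AS}, and
Lemma \ref{lift} can be read as a weighted form of the estimate of \cite{LPT}.
Here the weighted form is easier to prove, and it is also more precise. The
packing argument gives $(1+2/\d)^p$ points where we pay $\d^{-p}$. The extra
factor $2^p$ is harmless in Theorem \ref{main}, but it would ruin the proof of
Theorem \ref{poly} when $k$ is much smaller than $n$.

\section{Random points generated by projections}

\begin{lemma}                                \label{lift}
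  Let $K \subset \R^n$ be a symmetric convex body with a section of codimension
  $p \ge 1$ and diameter at most $1$. Let $R>0$ and $A = K \cap RD$. There is a
  random vector $\xi$ such that, for all $0 < \d < 1$ and all $z \in (1-\d)A$,
  $$
  \P \{ |\xi - z| \le 1 + \d R \} \ge \d^p.
  $$
\end{lemma}

\begin{proof}
Let $K \cap E$ be the section and let $P$ be the orthogonal projection with
kernel $E$. Choose $w$ uniformly in the $p$-dimensional body $PA$, and let $\xi$
be the shortest vector of $A$ with $P\xi = w$. (It depends continuously on $w$
in the interior of $PA$, so it is measurable.)

By convexity, $z + \d A \subseteq A$. The projection of $z + \d A$ is thus a
translate of $\d PA$ inside $PA$, and it contains $w$ with probability $\d^p$.
When it does, $P\xi = Py$ for some $y \in z + \d A$. Then $(\xi-y)/2$ lies in
$K \cap E \subseteq \frac12 D$, and so
$|\xi - z| \le |\xi - y| + |y - z| \le 1 + \d R$.
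\end{proof}

We also need a standard estimate for spherical caps.

\begin{fact}                                 \label{cap}
  Let $n \ge 2$, $s > 0$ and $a, b \in \R^n$ with $b \ne 0$. Then
  $$
  \P \{ |a - Ub| \le s \} \le (s/|b|)^{n-1}.
  $$
\end{fact}

\begin{proof}
The point $Ub$ is uniform on the sphere of radius $|b|$. The part of this sphere
inside the ball $a + sD$ lies on the boundary of the convex set
$|b|D \cap (a+sD)$. By monotonicity of surface area, its area is at most that of
a sphere of radius $s$.
\end{proof}

\section{Proof of Theorem \ref{main}}        \label{proof main}

Let $p \le n-k$ and $q \le k/3$ be the codimensions of the two sections. We may
assume that $p, q \ge 1$, since otherwise one of the bodies has diameter at most
$1$. Then $k \ge 3$, and
\begin{equation}                             \label{gap}
  n-1-p-q \ge k-1-q \ge k/3.
\end{equation}

Fix $R \ge 6$ and let $\Omega$ be the closed set of those $U \in \OO(n)$ for
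which $K \cap UL$ contains a vector of length $R$. For $U \notin \Omega$,
convexity gives $\diam(K \cap UL) \le 2R$. Let $\xi$ and $\eta$ be the random
vectors that Lemma \ref{lift} provides for $K$ and $L$, with $\xi, \eta, U$
independent. We estimate in two ways the probability of the event
$$
\EE = \{ |\xi - U\eta| \le 4 \ \text{ and } \ |\eta| \ge R-3 \}.
$$

First fix $U \in \Omega$. Take $x \in K \cap UL$ with $|x| = R$ and put
$z = (1-1/R)x$. Apply Lemma \ref{lift} with $\d = 1/R$ to the point $z$ of $K$
and to the point $U^{-1}z$ of $L$. With probability at least $R^{-p-q}$ we have
$$
|\xi - z| \le 2 \quad \text{and} \quad |U\eta - z| \le 2.
$$
As $|z| = R-1$, these inequalities imply $\EE$. Hence
$\P(\EE) \ge R^{-p-q} \, \P(\Omega)$.

Now fix $\xi$ and $\eta$ instead. Fact \ref{cap} gives
$\P(\EE) \le \big(4/(R-3)\big)^{n-1} \le (8/R)^{n-1}$.

Comparing the two estimates and using \eqref{gap}, we get
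\begin{equation}                             \label{tail}
  \P(\Omega) \le 8^n R^{-(n-1-p-q)} \le 8^n R^{-k/3}.
\end{equation}
For $R = (8e)^{3n/k}$ the right side equals $e^{-n}$, and
$2R \le 21000^{\,n/k}$. \qed

\medskip

\remark
The first inequality in \eqref{tail} does not use \eqref{gap}. So for any
codimensions with $p+q \le n-2$, the diameter of $K \cap UL$ is at most
$2(8e)^{n/(n-1-p-q)}$ with probability at least $1-e^{-n}$.

\section{Proof of Theorem \ref{poly}}

We keep the notation of Section \ref{proof main} and use a larger homothety
ratio for $K$. Set $r = n/k \ge 1$ and $R = e^{12} t r^2$. For $U \in \Omega$
and $x$ as before, put $z = (1-r/R)x$. Apply Lemma \ref{lift} to $K$ with
$\d = r/R$ and to $L$ with $\d = 1/R$. The second application is allowed because
$1-r/R \le 1-1/R$. With probability at least $(r/R)^p R^{-q}$ we have
$|\xi - z| \le r+1$ and $|U\eta - z| \le 2$, and therefore
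$$
|\xi - U\eta| \le r+3 \quad \text{and} \quad |\eta| \ge R-r-2.
$$
Fact \ref{cap} and Fubini's theorem now give
$$
\P(\Omega)
\le \Big( \frac{R}{r} \Big)^{p} R^q \Big( \frac{r+3}{R-r-2} \Big)^{n-1}
= \Big( \frac{r}{R} \Big)^{n-1-p} R^q
  \Big( \frac{1+3/r}{1-(r+2)/R} \Big)^{n-1}.
$$
Since $(r+2)/R \le 1/(2r)$, the last fraction is at most
$(1+3/r)(1+1/r) \le e^{4k/n}$. Also $n-1-p \ge k-1$. Put $j = k-1-q$. Then
$j \ge k/3$ by \eqref{gap}, and $k-1 \le 2j$ because $2q+1 \le 3q \le k$.
Consequently
$$
\P(\Omega) \le e^{4k} r^{k-1} R^{-j}
\le e^{4k} (r^2/R)^{j}
\le e^{4k} (e^{12} t)^{-k/3} = t^{-k/3}.
$$
This proves the theorem with $C = 2e^{12}$. \qed

\end{document}
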